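\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short proof for 1D NLS on the half-line]{A short proof of local well-posedness for the 1D nonlinear Schr\"odinger equation on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q55}
\keywords{nonlinear Schr\"odinger equation, half-line, Dirichlet data, Poisson kernel}

\begin{document}

\begin{abstract}
We give a short proof of Holmer's local well-posedness theorem for $i\partial_tu+\partial_x^2u+\lambda u|u|^{\alpha-1}=0$ on the half-line, including the critical case. The linear problem is solved by a free wave plus an average of dilates of a time-reversed free wave, so its estimates follow at once from those of the group on the line.
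\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\lambda\in\mathbb{C}$ and $\R^+=(0,+\infty)$. This paper concerns the Dirichlet problem
\begin{equation}\label{E:nls}
\left\{
\begin{aligned}
&i\partial_tu+\partial_x^2u+\lambda u|u|^{\alpha-1}=0 &&\text{on }\R^+\times(0,T),\\
&u(0,t)=f(t) &&\text{for }0<t<T,\\
&u(x,0)=\phi(x) &&\text{for }x>0.
\end{aligned}
\right.
\end{equation}
The spaces $H^s$ and $\dot H^s$ on the line have the norms $\|(1+\xi^2)^{s/2}\hat\psi\|_{L^2}$ and $\||\xi|^s\hat\psi\|_{L^2}$. On an interval, $H^s$ is the space of restrictions, with the quotient norm. A free wave with $H^s$ data has $\sigma=\frac{2s+1}{4}$ derivatives in time at each point $x$ \cite{KPV91}. Accordingly, for $0\le s<\frac32$, $s\ne\frac12$, the data are taken to satisfy
\begin{equation}\label{E:data}
\phi\in H^s(\R^+),\qquad f\in H^\sigma(\R^+),\qquad \phi(0)=f(0)\ \text{ if }s>\tfrac12.
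\end{equation}
We use the two notions of solution that appear in the main theorem of \cite{H05}.

\begin{definition}\label{D:strong}
A function $u$ on $\R\times[0,T^*)$ is a \emph{distributional solution with strong traces} if $u|u|^{\alpha-1}$ is locally integrable, the equation holds in distributions on $\R^+\times(0,T^*)$, and for every $T<T^*$:
\begin{enumerate}
\item[(a)] \emph{Space traces:} $u\in C([0,T];H^s_x)$, and $u(\cdot,0)=\phi$ on $\R^+$.
\item[(b)] \emph{Time traces:} $u\in C(\R_x;H^\sigma(0,T))$, and $u(0,\cdot)=f$ on $(0,T)$.
\end{enumerate}
\end{definition}

\begin{definition}\label{D:mild}
We call $u$ a \emph{mild solution} on $[0,T^*)$ if for every $T<T^*$ the equation has solutions $u_n\in C([0,T];H^2(\R^+))\cap C^1([0,T];L^2(\R^+))$ such that $u_n\to u$ in $C([0,T];H^s(\R^+))$ and $u_n(0,\cdot)\to f$ in $H^\sigma(0,T)$.
\end{definition}

The case $s<\frac12$, $\alpha=\frac{5-2s}{1-2s}$ is called critical, and the other cases below are subcritical. Our purpose is to give a short proof of the following result.

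\begin{theorem}[Holmer \cite{H05}]\label{T:main}
Suppose that
\[
0\le s<\tfrac12,\quad 2\le\alpha\le\tfrac{5-2s}{1-2s},\qquad\text{or}\qquad \tfrac12<s<\tfrac32,\quad 2\le\alpha<\infty.
\]
For data \eqref{E:data} there exist $T^*\in(0,\infty]$ and a function $u$ that solves \eqref{E:nls} on $[0,T^*)$ in the sense of both definitions and has the following properties.
\begin{enumerate}
\item[(a)] \emph{Maximality:} If $T^*<\infty$, then $u(\cdot,t)$ has no limit in $H^s(\R^+)$ as $t\uparrow T^*$. Thus $u$ cannot be continued as a solution of either kind.
\item[(b)] \emph{Subcritical blow-up:} In the subcritical case, $T^*<\infty$ implies that $\|u(\cdot,t)\|_{H^s(\R^+)}\to\infty$ as $t\uparrow T^*$.
\item[(c)] \emph{Dependence on the data:} For each $T<T^*$ there are $\delta_0,C>0$ such that the following holds. If $0<\delta\le\delta_0$, and $(\phi_1,f_1)$ satisfies \eqref{E:data} and
$\|\phi-\phi_1\|_{H^s(\R^+)}+\|f-f_1\|_{H^\sigma(\R^+)}<\delta$,
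then the corresponding solution $u_1$ exists on $[0,T]$, and
\[
\|u-u_1\|_{C([0,T];H^s_x)}+\|u-u_1\|_{C(\R_x;H^\sigma(0,T))}\le C\delta.
\]
\end{enumerate}
\end{theorem}

\noindent In the critical case, \cite{H05} asserts (c) only for some $T<T^*$.

The proof has three ingredients. The first is the average of dilations
\begin{equation}\label{E:P}
\cP\psi(x)=\frac1\pi\int_\R\psi(xy)\,\frac{dy}{1+y^2},
\end{equation}
which turns $e^{ix\xi}$ into $e^{-|x||\xi|}$. The linear problem has a solution of the form
\[
z=e^{it\partial_x^2}\psi_1+\cP e^{-it\partial_x^2}\psi_2,\qquad \psi_1,\psi_2\in H^s,
\]
and Minkowski's inequality carries every estimate we need from the group to $z$.

Second, the nonlinearity is extended oddly in $x$. Its Duhamel integral then vanishes at the boundary, so $f$ enters the iteration only through the fixed function $z$.

Third, the nonlinearity is estimated only through first differences in $L^2_x$. For $s<\frac12$ these are differences in $x$, and they place it in $L^1_tH^s_x$ even at the critical power. For $s>\frac12$ they are differences in $t$. The order of regularity in $t$ is $s/2<1$, so neither the jump of the odd extension nor the limited smoothness of $u|u|^{\alpha-1}$ is an obstacle.

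Beyond elementary Fourier analysis and Sobolev space theory, we quote two classical inequalities on the line: Hardy's inequality \eqref{E:hardy} and the Strichartz estimate \eqref{E:str}. We need no oscillatory integral bound for a boundary kernel, no inhomogeneous Strichartz estimate with dual exponents, no fractional chain or product rule, and no interpolation of operators. The verification that $u$ is mild, which is not written out in \cite{H05}, is included.

We turn to earlier proofs and to the sources of our ideas. Holmer adapts the boundary forcing operator of Colliander and Kenig \cite{CK02}, which is built from Riemann--Liouville integrals. Bona, Sun and Zhang \cite{BSZ18} use the Laplace transform in time and extend the subcritical theory to $s<\frac52$. Fokas, Himonas and Mantzavinos \cite{FHM17} use the unified transform for $s>\frac12$, and Erdo\u{g}an and Tzirakis \cite{ET16} treat the cubic equation in Bourgain spaces. Half-spaces in higher dimensions are studied by Audiard \cite{A19} and by Fan, Li and Liu \cite{FLL26}.

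The splitting of the boundary term into an oscillating part and an evanescent part is standard in this literature. The treatment closest to ours is that of K\"oksal and \"Ozsar\i\ \cite{KO22}. They identify the oscillating part with a free wave, and estimate the evanescent part by a dispersive kernel bound and duality. The operator \eqref{E:P} replaces that second step, and we have not seen it used for this purpose. Rescaling followed by Minkowski's inequality is, however, a classical way to bound the Laplace transform on $L^2$, and a variant gives the fixed-time bound in \cite{ET16}.

The other devices are adapted from known ones. An integral equation based on the Dirichlet group is used by Esquivel, Hayashi and Kaikina \cite{EHK19}. Iteration in $C_tH^s_x\cap L^q_tL^\infty_x$ is familiar from the Cauchy problem (see, for example, \cite{BGT04}), as are difference estimates for the nonlinearity and the treatment of the critical power \cite{CW90,CFH11}. Trading space derivatives for time derivatives goes back to Kato \cite{K87} and, for fractional orders, to Pecher \cite{P97}. Besov regularity in time, and the trace space $\cH$ below, are used for boundary problems in \cite{A19,FLL26}.

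Outline: \S\ref{S:N} sets up the function spaces. The group, the Duhamel operator and the linear boundary problem are treated in \S\ref{S:G}, \S\ref{S:D} and \S\ref{S:B}. In \S\ref{S:E} we construct $u$ and prove (a)--(c), and in \S\ref{S:M} we show that $u$ is mild.

\section{Notation and function spaces}\label{S:N}

Write $U(t)=e^{it\partial_x^2}$, $F(u)=u|u|^{\alpha-1}$, $\hat\psi(\xi)=\int e^{-ix\xi}\psi(x)\,dx$ and $\widehat{D^s\psi}=|\xi|^s\hat\psi$. The norm of $L^p(\R_x)$ is $\|\cdot\|_p$, and $C_b$ denotes bounded continuous functions. Constants $c$ depend only on the exponents and on $\lambda$. Constants $C$ may also depend on $T$ and on the solution. Set
\[
q=\frac4{1-2s}\quad\text{if }s<\tfrac12,\qquad q=\infty\quad\text{if }s>\tfrac12.
\]
Then $1\le\alpha-1\le q$, and $\alpha-1=q$ exactly in the critical case.

By Plancherel's theorem,
\begin{equation}\label{E:gag}
\|g\|_{\dot H^a}^2=c\iint\frac{|g(x)-g(y)|^2}{|x-y|^{1+2a}}\,dx\,dy,\qquad 0<a<1.
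\end{equation}
Hardy's inequality (see \cite[Chapter 2]{BCD11}) states that
\begin{equation}\label{E:hardy}
\||x|^{-a}g\|_2\le c\|g\|_{\dot H^a},\qquad 0\le a<\tfrac12.
\end{equation}
Let $\cO\psi(x)=(\operatorname{sgn}x)\psi(|x|)$ be the odd extension of $\psi|_{\R^+}$. The next lemma is classical (see \cite{S67}).

\begin{lemma}\label{L:cut}\quad
\begin{enumerate}
\item[(a)] Multiplication by the characteristic function of a half-line is bounded on $\dot H^a$ for $0\le a<\frac12$, and on $H^a$ for $|a|<\frac12$.
\item[(b)] We have $\|\cO\psi\|_{H^s}\le c\|\psi\|_{H^s(\R^+)}$, provided that $\psi(0)=0$ when $s>\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi=\chi_{\R^+}$. For $0<a<\frac12$, \eqref{E:gag} gives $\|\chi g\|_{\dot H^a}^2\le\|g\|_{\dot H^a}^2+c\||x|^{-a}g\|_2^2$, and we apply \eqref{E:hardy}. Adding the $L^2$ norm, and using duality for negative $a$, we get (a).

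For (b), extend $\psi$ to an element of $H^s$. It suffices to bound $\chi\psi$ in $H^s$, and for $s<\frac12$ this is (a). For $s>\frac12$ we have $|s-1|<\frac12$, so the identity $(\chi\psi)'=\chi\psi'+\psi(0)\delta_{x=0}$ extends by density from Schwartz functions to $H^s$. If $\psi(0)=0$, then (a) bounds $(\chi\psi)'$ in $H^{s-1}$.
\end{proof}

When $s>\frac12$ we also measure regularity in time. For a function $m$ of $h>0$, let
\[
\|m\|_*=\Big(\int_0^\infty|m(h)|^2\,\frac{dh}{h^{1+s}}\Big)^{1/2}.
\]
Since $0<s<2$, scaling gives, for $\mu\in\R$ and with finite positive constants,
\begin{equation}\label{E:star}
\|e^{ih\mu}-1\|_*=c|\mu|^{s/2},\qquad \|\min(1,h|\mu|)\|_*=c'|\mu|^{s/2}.
\end{equation}
For a closed interval $I$ and $u\in C_b(I;L^2)$, put
\[
\omega_I(u,h)=\sup_{t,t'\in I,\ |t-t'|\le h}\|u(t)-u(t')\|_2,\qquad [u]_I=\|\omega_I(u,\cdot)\|_*.
\]
The iteration takes place in the Banach space $X(I)\subset C_b(I;H^s)$ with norm
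\[
\|u\|_{X(I)}=\sup_{t\in I}\|u(t)\|_{H^s}+\|u\|_{L^q(I;L^\infty)}+[u]_I,
\]
where \emph{the last term is omitted if $s<\frac12$}. Elements of $X([a,b])$ and $X([b,d])$ that agree at time $b$ join to form an element of $X([a,d])$, whose norm is at most the sum of their norms.

For time traces we use $\cH=\dot H^{1/4}(\R_t)\cap\dot H^\sigma(\R_t)$, with
\[
\|g\|_\cH^2=\int|\tau|^{1/2}(1+|\tau|)^s|\hat g(\tau)|^2\,d\tau,\qquad \hat g\in L^1_{\rm loc}.
\]
Clearly $H^\sigma\subset\cH$. Restriction is bounded from $\cH$ to $H^\sigma(0,T)$. Indeed, the part of $g$ with $|\tau|>1$ lies in $H^\sigma$, the remaining part is bounded together with its derivative by Cauchy--Schwarz, and $\sigma<1$. All linear estimates will be stated in the space
\[
Z=X(\R)\cap C_b(\R_x;\cH).
\]
An element of $Z$ that is odd in $x$ has zero trace at $x=0$, by continuity in $x$.

\section{Estimates for the free group}\label{S:G}

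We quote the Strichartz estimate (see \cite[Theorem 1.2]{KT98})
\begin{equation}\label{E:str}
\|U(t)\psi\|_{L^4(\R_t;L^\infty_x)}\le c\|\psi\|_2.
\end{equation}

\begin{lemma}\label{L:G}
If $\psi\in H^s$, then $U(t)\psi\in Z$ and $\|U(t)\psi\|_Z\le c\|\psi\|_{H^s}$.
\end{lemma}

\begin{proof}
By density we may take $\psi$ Schwartz. The bound in $C_b(\R;H^s)$ is clear.

\emph{Mixed norm.} For $s=0$ this is \eqref{E:str}, and for $s>\frac12$ it is the Sobolev embedding. For $0<s<\frac12$ we follow Hedberg \cite{He72} and split the convolution $g=c|x|^{s-1}*D^sg$ at $|x|=R$:
\[
\|g\|_\infty\le c\inf_{R>0}\big(R^s\|D^sg\|_\infty+R^{s-\frac12}\|D^sg\|_2\big)\le c\|D^sg\|_\infty^{1-2s}\|D^sg\|_2^{2s}.
\]
Take $g=U(t)\psi$ and apply \eqref{E:str} to $D^s\psi$, noting that $(1-2s)q=4$.

\emph{Time differences, $s>\frac12$.} We have $\omega_\R(U(\cdot)\psi,h)^2\le c\int\min(1,h\xi^2)^2|\hat\psi(\xi)|^2\,d\xi$. Now apply \eqref{E:star}.

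\emph{Time traces.} As in \cite{KPV91}, substitute $\tau=-\xi^2$ in $U(t)\psi(x)=\frac1{2\pi}\int e^{ix\xi-it\xi^2}\hat\psi(\xi)\,d\xi$. The Fourier transform in $t$ vanishes for $\tau>0$ and equals
\begin{equation}\label{E:trace}
\frac{e^{ix\xi}\hat\psi(\xi)+e^{-ix\xi}\hat\psi(-\xi)}{2\xi}\qquad\text{at }\tau=-\xi^2,\ \xi>0.
\end{equation}
The same substitution gives $\|U(\cdot)\psi(x)\|_\cH\le\|\psi\|_{H^s}$. Continuity in $x$ follows by dominated convergence.
\end{proof}

\section{Estimates for the Duhamel operator}\label{S:D}

Let $I$ be a compact interval. Extend $w\in L^1(I;L^2)$ by zero outside $I$, and set
\[
\cD w(t)=\int_{-\infty}^tU(t-t')w(t')\,dt',\qquad t\in\R.
\]
Then $(i\partial_t+\partial_x^2)\cD w=iw$. The operator $\cD$ commutes with time translations and preserves oddness in $x$.

\begin{lemma}\label{L:D}
We have $\cD w\in Z$ whenever the relevant right side below is finite.
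\begin{enumerate}
\item[(a)] If $s<\frac12$, then $\|\cD w\|_Z\le c\|w\|_{L^1(I;H^s)}$.
\item[(b)] If $s>\frac12$, then $\|\cD w\|_Z\le c\big(|I|+|I|^{1-s/2}\big)\big(\|w\|_{C(I;L^2)}+[w]_I\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\cD w$ is the integral over $t'\in I$ of the truncated free waves $\chi_{(t',\infty)}(t)U(t-t')w(t')$. Truncation does not increase the norms in $L^\infty_tH^s_x$ and $L^q_tL^\infty_x$. It is bounded on $\cH$ by Lemma \ref{L:cut}(a), since $\sigma<\frac12$. The estimate follows from Lemma \ref{L:G} and Minkowski's inequality. Continuity in $t$ and in $x$ follows by dominated convergence.

(b) Let $v=\cD w$. Part (a) with $s=0$ shows that $v$ lies in $C_b(\R_t;L^2)\cap C_b(\R_x;\dot H^{1/4})$, with norm at most $c|I|\|w\|_{C(I;L^2)}$. We apply the same estimate to differences. Write $\Delta_hg(t)=g(t+h)-g(t)$ and
\[
m(h)=2\min(h,|I|)\,\|w\|_{C(I;L^2)}+|I|\,\omega_I(w,h).
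\]
The set of $t$ for which exactly one of $t$ and $t+h$ lies in $I$ has measure $2\min(h,|I|)$. Hence $\|\Delta_hw\|_{L^1(\R;L^2)}\le m(h)$. Since $\Delta_hv=\cD\Delta_hw$, we obtain
\begin{equation}\label{E:d1}
\sup_t\|\Delta_hv(t)\|_2+\sup_x\|\Delta_hv(x,\cdot)\|_{\dot H^{1/4}}\le c\,m(h).
\end{equation}
Moreover $(U(h)-1)v(t)=\Delta_hv(t)-\int_t^{t+h}U(t+h-t')w(t')\,dt'$, so
\begin{equation}\label{E:d2}
\sup_t\|(U(h)-1)v(t)\|_2\le c\,m(h).
\end{equation}
By \eqref{E:star} and Plancherel's theorem,
\begin{equation}\label{E:d3}
\|\psi\|_{\dot H^s}=c\,\big\|\|(U(h)-1)\psi\|_2\big\|_*,\qquad
\|g\|_{\dot H^\sigma}=c\,\big\|\|\Delta_hg\|_{\dot H^{1/4}}\big\|_*.
\end{equation}
As $m$ is nondecreasing, \eqref{E:d1}--\eqref{E:d3} give
\[
[v]_\R+\sup_t\|v(t)\|_{\dot H^s}+\sup_x\|v(x,\cdot)\|_{\dot H^\sigma}\le c\|m\|_*.
\]
By \eqref{E:star}, $\|m\|_*\le c|I|^{1-s/2}\|w\|_{C(I;L^2)}+|I|[w]_I$, which proves the estimate.

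For continuity, apply \eqref{E:d3} to $\psi=v(t)-v(t_0)$ and $g=v(x,\cdot)-v(x_0,\cdot)$. For each $h$ the inner norms tend to zero as $t\to t_0$ and $x\to x_0$, and they are dominated by $c\,m(h)$.
\end{proof}

\section{Estimates for the linear boundary problem}\label{S:B}

\begin{lemma}\label{L:P}
The operator $\cP$ is bounded on $L^2$ and on $H^s$. For $\psi\in H^s$, the function $\cP U(-t)\psi$ belongs to $Z$, with norm at most $c\|\psi\|_{H^s}$. It is annihilated by $i\partial_t+\partial_x^2$ on $x>0$, and it has the same trace at $x=0$ as $U(-t)\psi$.
\end{lemma}

\begin{proof}
By density we may take $\psi$ Schwartz. The dilation $v(x,t)\mapsto v(xy,t)$, $y\ne0$, preserves the norms of $L^q_tL^\infty_x$ and $C_b(\R_x;\cH)$. It multiplies $\|v(t)\|_2$ and $[v]_\R$ by $|y|^{-1/2}$, and $\|v(t)\|_{\dot H^s}$ by $|y|^{s-1/2}$. Because $0\le s<\frac32$,
\[
\int_\R\frac{1+|y|^{-1/2}+|y|^{s-1/2}}{1+y^2}\,dy<\infty.
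\]
Since $Z$ is invariant under $t\mapsto-t$, all the bounds follow from Minkowski's inequality and Lemma \ref{L:G}. Continuity in $t$ and in $x$ follows by dominated convergence.

Finally, $\frac1\pi\int e^{ixy\xi}(1+y^2)^{-1}dy=e^{-|x||\xi|}$, so
\[
\cP U(-t)\psi(x)=\frac1{2\pi}\int e^{it\xi^2-|x||\xi|}\hat\psi(\xi)\,d\xi.
\]
The last two assertions can be read off from this formula.
\end{proof}

\begin{proposition}\label{P:lin}
There is a bounded linear map $(\phi,f)\mapsto(\psi_1,\psi_2)\in H^s\times H^s$, defined on the data \eqref{E:data}, such that
\begin{equation}\label{E:z}
z(t)=U(t)\psi_1+\cP U(-t)\psi_2
\end{equation}
satisfies $z(\cdot,0)=\phi$ and $z(0,\cdot)=f$ on $\R^+$. Moreover $(i\partial_t+\partial_x^2)z=0$ on $x>0$, and
\[
\|z\|_Z\le c\big(\|\phi\|_{H^s(\R^+)}+\|f\|_{H^\sigma(\R^+)}\big).
\]
\end{proposition}

\begin{proof}
Replace $f$ by its extension of least norm in $H^\sigma(\R)$, which depends linearly on $f$. Define
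\[
\hat g_1(\xi)=|\xi|\hat f(-\xi^2),\qquad \hat g_2(\xi)=|\xi|\hat f(\xi^2).
\]
A change of variable gives $\|g_1\|_{H^s}^2+\|g_2\|_{H^s}^2=\|f\|_\cH^2$. By \eqref{E:trace}, the traces of $U(t)g_1$ and $U(-t)g_2$ at $x=0$ have Fourier transforms $\chi_{\{\tau<0\}}\hat f$ and $\chi_{\{\tau>0\}}\hat f$. Therefore $b(t)=U(t)g_1+\cP U(-t)g_2$ has trace $f$ at $x=0$.

If $s>\frac12$, then $b$ is jointly continuous and $b(0,0)=f(0)=\phi(0)$. In all cases, then, Lemma \ref{L:cut}(b) applies to $\phi-b(\cdot,0)$. Set
\[
\psi_1=g_1+\cO(\phi-b(\cdot,0)),\qquad \psi_2=g_2.
\]
The added free wave corrects the initial value. It is odd, so it does not change the trace at $x=0$. The remaining claims are contained in Lemmas \ref{L:G} and \ref{L:P}.
\end{proof}

\section{Existence: Proof of Theorem \ref{T:main}}\label{S:E}

Let $z$ be given by Proposition \ref{P:lin}, and let $N(u)=i\lambda\,\cO F(u)$. We solve
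\begin{equation}\label{E:int}
u(t)=z(t)+\int_0^tU(t-t')N(u(t'))\,dt'.
\end{equation}
For a compact interval $I$ and $u\in X(I)$, put $\Gamma_Iu=\cD(\chi_IN(u))$, so that $\Gamma_I0=0$. The only nonlinear estimate needed is
\begin{equation}\label{E:nl}
\|\Gamma_Iu_1-\Gamma_Iu_2\|_Z\le c\,\rho(|I|)\,A^{\alpha-2}M\,\|u_1-u_2\|_{X(I)},
\end{equation}
which is proved in \S\ref{S:nl}. Here
\begin{gather*}
A=\|u_1\|_{L^q(I;L^\infty)}+\|u_2\|_{L^q(I;L^\infty)},\qquad M=\|u_1\|_{X(I)}+\|u_2\|_{X(I)},\\
\rho(T)=T^{1-(\alpha-1)/q}\ \text{ if }s<\tfrac12,\qquad \rho(T)=T+T^{1-s/2}\ \text{ if }s>\tfrac12.
\end{gather*}
Note that $A\le M$. In the subcritical case $\rho(T)\to0$ as $T\to0$. In the critical case $\rho=1$, but $q<\infty$ and $\alpha\ge5$.

\begin{lemma}\label{L:loc}
Let $J$ be a closed interval and $v\in X(J)$. There are $\epsilon,\ell>0$ such that, for every compact interval $I\subset J$ with $|I|\le\ell$:
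\begin{enumerate}
\item[(a)] $\|\Gamma_Iv\|_{X(I)}\le\epsilon$.
\item[(b)] If $\|\zeta-v\|_{X(I)}\le2\epsilon$, then $u=\zeta+\Gamma_Iu$ has exactly one solution with $\|u-v\|_{X(I)}\le3\epsilon$. The map $\zeta\mapsto u$ is $2$-Lipschitz in $X(I)$.
\end{enumerate}
In the subcritical case, $\ell$ depends on $v$ only through an upper bound for $\|v\|_{X(J)}$.
\end{lemma}

\begin{proof}
By the contraction principle, it suffices to arrange that
\[
\|\Gamma_Iu_1\|_{X(I)}\le\epsilon,\qquad \|\Gamma_Iu_1-\Gamma_Iu_2\|_{X(I)}\le\tfrac12\|u_1-u_2\|_{X(I)}
\]
on the closed ball of radius $3\epsilon$ about $v$. Take $\epsilon\le1$ and apply \eqref{E:nl} to the pairs $(u_1,0)$ and $(u_1,u_2)$. For both, $M\le M_0=2\|v\|_{X(J)}+6$, so it is enough to have $c\rho(|I|)A^{\alpha-2}M_0^2\le\epsilon$.

In the subcritical case, take $\epsilon=1$ and $\ell$ small in terms of $M_0$. In the critical case, first choose $\epsilon$ with $c(8\epsilon)^{\alpha-2}M_0^2\le\epsilon$, which is possible since $\alpha>3$. Then choose $\ell$ so that $\|v\|_{L^q(I;L^\infty)}\le\epsilon$ whenever $|I|\le\ell$. This gives $A\le8\epsilon$.
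\end{proof}

\emph{Construction of $u$.} Suppose that $u\in X([0,a])$ solves \eqref{E:int}, where $a\ge0$. By the group law, continuing $u$ to $I=[a,b]$ amounts to solving
\begin{equation}\label{E:restart}
u=\zeta_a+\Gamma_Iu\ \text{ on }I,\qquad \zeta_a(t)=z(t)+U(t-a)\big(u(a)-z(a)\big).
\end{equation}
Here $\zeta_a\in X(\R)$ by Lemma \ref{L:G}, and $\zeta_0=z$. Lemma \ref{L:loc} with $v=\zeta=\zeta_a$ shows that a solution exists near $t=0$, and that every solution on a compact interval can be continued.

Two solutions that agree on $[0,a]$ satisfy $u_1-u_2=\Gamma_Iu_1-\Gamma_Iu_2$ on $I=[a,b]$. The factor $\rho(|I|)A^{\alpha-2}M$ in \eqref{E:nl} tends to zero as $b\downarrow a$, so they also agree slightly beyond $a$. By continuity they agree wherever both are defined. Hence \eqref{E:int} has a unique maximal solution $u$, defined on an interval $[0,T^*)$ and belonging to $X([0,T])$ for all $T<T^*$. This argument applies to any $z\in Z$.

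\emph{Strong traces.} Let $T<T^*$. Since $\alpha-1\le q$, we have $F(u)\in L^1([0,T];L^2)$. On $[0,T]$, $u$ coincides with $z+\Gamma_{[0,T]}u\in Z$. The second term vanishes at $t=0$, and it vanishes at $x=0$ because it is odd. For $x>0$ we have $(i\partial_t+\partial_x^2)u=iN(u)=-\lambda F(u)$. Thus $u$ satisfies Definition \ref{D:strong}.

\emph{Proof of (a) and (b).} Let $t_n\uparrow T^*<\infty$. Then $\zeta_{t_n}=z+U(\cdot)\eta_n$, where $\eta_n=U(-t_n)(u(t_n)-z(t_n))$. Suppose that the sequence $u(t_n)$ is convergent (respectively, bounded) in $H^s(\R^+)$. As $u-z$ is odd, Lemma \ref{L:cut}(b) shows that $\eta_n$ is convergent (respectively, bounded) in $H^s$. By Lemma \ref{L:G}, the same is true of $\zeta_{t_n}$ in $X(\R)$.

If the sequence converges, apply Lemma \ref{L:loc} with $v=\lim\zeta_{t_n}$. If it is bounded and $\alpha$ is subcritical, apply the lemma with $v=\zeta_{t_n}$. Either way, \eqref{E:restart} can be solved on $[t_n,t_n+\ell]$ for all large $n$, with $\ell$ independent of $n$. This contradicts the definition of $T^*$.

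\emph{Proof of (c).} Fix $T<T^*$. By Proposition \ref{P:lin}, it suffices to prove the following claim.
\begin{quote}
If $\|z_1-z\|_Z\le\delta$ and $\delta$ is small enough, then the solution $u_1$ of \eqref{E:int} with $z_1$ in place of $z$ exists on $[0,T]$. On that interval, $u_1-u$ agrees with an element of $Z$ of norm at most $C\delta$.
\end{quote}
Take $\epsilon,\ell$ from Lemma \ref{L:loc} with $v=u$ and $J=[0,T]$, and divide $[0,T]$ into finitely many intervals of length at most $\ell$. Let $I=[a,b]$ be one of them. Suppose that $u_1$ exists on $[0,a]$ and that $\|u_1-u\|_{X([0,a])}\le C\delta$, as is the case for $a=0$.

Let $\zeta_{1,a}$ be the function in \eqref{E:restart} formed from $z_1$ and $u_1$. Lemmas \ref{L:G} and \ref{L:loc}(a) give
\[
\|\zeta_{1,a}-\zeta_a\|_{X(I)}\le C'\delta,\qquad \|\zeta_a-u\|_{X(I)}=\|\Gamma_Iu\|_{X(I)}\le\epsilon.
\]
If $C'\delta\le\epsilon$, Lemma \ref{L:loc}(b) continues $u_1$ to $I$, with $\|u_1-u\|_{X(I)}\le2C'\delta$. After finitely many steps we have $\|u_1-u\|_{X([0,T])}\le C\delta$, with $C$ independent of $z_1$. Finally, on $[0,T]$,
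\[
u_1-u=(z_1-z)+(\Gamma_{[0,T]}u_1-\Gamma_{[0,T]}u),
\]
and \eqref{E:nl} bounds the right side in $Z$ by $C\delta$.

\subsection{Proof of the nonlinear estimate}\label{S:nl}
The real derivative $F'$ is smooth away from $0$ and homogeneous of degree $\alpha-1\ge1$. On the disc of radius $R$ it is therefore bounded by $cR^{\alpha-1}$ and has Lipschitz constant at most $cR^{\alpha-2}$. From the formula $F(a)-F(b)=\int_0^1F'(b+\theta(a-b))(a-b)\,d\theta$ we get, for $a,b,a',b'$ in this disc,
\begin{equation}\label{E:p1}
|F(a)-F(b)|\le cR^{\alpha-1}|a-b|
\end{equation}
and
\begin{multline}\label{E:p2}
|(F(a)-F(b))-(F(a')-F(b'))|\le cR^{\alpha-1}|(a-b)-(a'-b')|\\
+cR^{\alpha-2}\big(|a-a'|+|b-b'|\big)|a-b|.
\end{multline}

Let $s<\frac12$ and $R=\|u_1(t)\|_\infty+\|u_2(t)\|_\infty$. Take for $(a,b)$ and $(a',b')$ the values of $(u_1,u_2)$ at $(x,t)$ and $(y,t)$. By \eqref{E:gag}, or by \eqref{E:p1} alone if $s=0$, we have for almost every $t$
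\begin{multline*}
\|F(u_1)-F(u_2)\|_{H^s}\le cR^{\alpha-1}\|u_1-u_2\|_{H^s}\\
+cR^{\alpha-2}\big(\|u_1\|_{H^s}+\|u_2\|_{H^s}\big)\|u_1-u_2\|_\infty.
\end{multline*}
In each term the $L^\infty_x$ norms occur to the total power $\alpha-1\le q$. H\"older's inequality in $t$, followed by Lemmas \ref{L:cut}(b) and \ref{L:D}(a), gives \eqref{E:nl}.

Let $s>\frac12$ and $R=A$. This time take the values at $(x,t)$ and $(x,t')$, and then the $L^2_x$ norm. We find that $F(u_1)-F(u_2)\in C(I;L^2)$ and
\[
\|F(u_1)-F(u_2)\|_{C(I;L^2)}+[F(u_1)-F(u_2)]_I\le cA^{\alpha-2}M\|u_1-u_2\|_{X(I)}.
\]
Since $\cO$ is bounded on $L^2$, Lemma \ref{L:D}(b) gives \eqref{E:nl}. \qed

\section{Mild solutions: End of the proof of Theorem \ref{T:main}}\label{S:M}

Fix $T<T^*$, and approximate $\psi_1$ and $\psi_2$ in $H^s$ by Schwartz functions. The resulting functions $z_n$ of the form \eqref{E:z} solve the linear equation on $x>0$ and converge to $z$ in $Z$. By the claim in the proof of (c), the corresponding solutions $u_n$ of \eqref{E:int} exist on $[0,T]$ for large $n$, and they converge to $u$ as required in Definition \ref{D:mild}. Each $u_n$ solves the nonlinear equation in distributions on $x>0$. Only their regularity remains to be checked, which we do by Kato's method \cite{K87}.

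\begin{lemma}
Let $z$ be given by \eqref{E:z} with $\psi_1,\psi_2$ Schwartz, and let $u\in X([0,T])$ solve \eqref{E:int}. Then $u\in C^1([0,T];L^2)\cap C([0,T];H^2(\R^+))$ and $F(u)\in C([0,T];L^2)$.
\end{lemma}

\begin{proof}
As $\cP$ is bounded on $L^\infty$ and on $L^2$, the function $z$ is bounded and belongs to $C^1(\R;L^2)$. Put $v=u-z$ and $k(t)=\|u(t)\|_\infty^{\alpha-1}$, so that $k\in L^1(0,T)$.

At each point, $|u|\le2|z|$ or $|u|\le2|v|$. Hence $\|F(u)\|_2\le2^\alpha\|F(z)\|_2+2k\|v\|_2$. Gronwall's inequality, applied to \eqref{E:int}, gives $\|v(h)\|_2\le Ch$ for $0\le h\le T$.

Next, for $0\le t\le T-h$,
\[
\Delta_hu(t)=\Delta_hz(t)+U(t)v(h)+\int_0^tU(t-t')\,\Delta_h[N(u)](t')\,dt'.
\]
By \eqref{E:p1},
\[
\|\Delta_hu(t)\|_2\le Ch+c\int_0^t\big(k(t')+k(t'+h)\big)\|\Delta_hu(t')\|_2\,dt'.
\]
A second use of Gronwall's inequality gives $\|\Delta_hu(t)\|_2\le Ch$. Thus $\partial_tu\in L^\infty(0,T;L^2)$.

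In particular, $u(x,\cdot)$ is absolutely continuous for almost every $x$, and the ordinary chain rule gives $\|\partial_tF(u)\|_2\le ck\|\partial_tu\|_2\in L^1(0,T)$. So $F(u)$ and $w=N(u)$ are absolutely continuous from $[0,T]$ to $L^2$. Differentiating $v(t)=\int_0^tU(t')w(t-t')\,dt'$, we get
\[
\partial_tv(t)=U(t)w(0)+\int_0^tU(t-t')\partial_tw(t')\,dt'\in C([0,T];L^2).
\]
Therefore $u\in C^1([0,T];L^2)$. On $x>0$ the equation now gives
\[
\partial_x^2u=-i\partial_tu-\lambda F(u)\in C([0,T];L^2(\R^+)),
\]
and so $u\in C([0,T];H^2(\R^+))$.
\end{proof}

This shows that $u$ is a mild solution and completes the proof of Theorem \ref{T:main}.

\end{document}
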